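\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newcommand{\e}{\boldsymbol{e}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\NL}{\operatorname{NL}}
\newcommand{\PT}{\operatorname{PT}}
\newcommand{\ord}{\operatorname{ord}}

\title{Hecke Operators and Donaldson--Thomas Invariants\\ of K3 Fibrations with Degenerate Fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
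\maketitle

\begin{abstract}
Let $X$ be a Calabi--Yau threefold fibred by K3 surfaces. We prove that the generating series of generalized Donaldson--Thomas invariants of rank $r$ sheaves on the fibres is the $r$-th Hecke transform of a single vector-valued modular form, for every $r$. The fibres may have arbitrary isolated singularities. More generally, they may be any irreducible surfaces of log canonical threshold greater than $1/2$. The formula was previously available for nodal fibres. We also determine the Gopakumar--Vafa invariants of all fibre classes in all genera. Both results rest on a theorem about degenerations of K3 surfaces: every such fibre, including the non-normal and the non-log-canonical ones, splits into fibres with a single node.
\end{abstract}

\section{Introduction}

S-duality predicts that the generating series of D4-D2-D0 bound states on a Calabi--Yau threefold $X$ are modular. Mathematically, these series count semistable two-dimensional sheaves on $X$. Suppose that $X$ is fibred by K3 surfaces and that the sheaves are supported on fibres. For this case a closed formula in all ranks was proposed in~\cite{orig}. Bouchard, Creutzig and Joshi~\cite{BCJ} showed that it is a Hecke transform, for operators $\mathcal{T}_r$ which they constructed on modular forms for the Weil representation.

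The derivations of this formula assume that the singular fibres are nodal. A nodal K3 surface has a period point, and it becomes a smooth fibre after a base change and a small resolution. A fibre with worse than rational double points has neither property. It is uniruled, it need not be normal or log canonical, and little is known about its moduli spaces of sheaves. Gholampour, Sheshmani and Toda~\cite{GST} nevertheless expressed the expectation that modularity holds in general for K3 fibrations with integral fibres.

In this paper we prove modularity, and the Hecke formula, for a large class of such fibrations. It includes every K3 fibration with finitely many critical points.

\subsection{Summary of results}

We call a fibre $X_t$ \emph{mild} if it is irreducible and the log canonical threshold $\lct(X,X_t)$ is greater than $1/2$. Every fibre with isolated singularities is mild. So is every irreducible fibre which has normal crossings away from finitely many points (Lemma~\ref{l:mild}).

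\subsubsection{Splitting of singular fibres}

Our first result is local on the base. Consider a projective degeneration of K3 surfaces with smooth total space and mild central fibre. We show that it has a projective deformation in which every singular fibre has exactly one node (Theorem~\ref{t:split}).

The idea is the following. The polarized central fibre has unobstructed deformations, so it suffices to examine a general point of the discriminant in a versal family. Versality forces the derivatives of the holomorphic two-form to generate the whole middle Hodge bundle. This leaves room for at most two monodromy eigenvalues different from $1$. A'Campo's trace formula then shows that the singular locus is a node.

\subsubsection{The Hecke formula}

Let $\pi\colon X\to\PP^1$ be a K3-fibred Calabi--Yau threefold with mild fibres and fibre class $F$. Let $L=\operatorname{Pic}(X)/\Z F$, a lattice of rank $\ell$ with dual $L'$. Let $J(r,\beta,s)$ be the Joyce--Song invariant counting semistable sheaves on the fibres with Mukai vector $(r,\beta,s)$, and put
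\begin{equation}\label{e:Z}
Z_r=\sum_{\beta\in L'/rL}\ \sum_{s\in\Z}J(r,\beta,s)\,q^{\beta^2/2r-s}\,e_{\beta/r}.
\end{equation}
We construct a holomorphic modular form $\Phi$ of weight $11-\ell/2$ for the Weil representation $\rho_L$ (Proposition~\ref{p:Phi}). Our main result (Theorem~\ref{t:main}) is that
\[
Z_r=\mathcal{T}_r[\Phi/\Delta]\qquad\text{for all } r\ge1,
\]
where $\Delta=\eta^{24}$. In particular $Z_r$ is modular of weight $-1-\ell/2$ and type $\rho_{L(r)}$, and the associated BPS invariants are integers. The same form $\Phi$ determines the Gopakumar--Vafa invariants of all fibre classes in all genera (Theorem~\ref{t:GV}). We assume neither a section nor any condition on the Picard group of the very general fibre.

\subsection{Comparison to other work}

\subsubsection{The nodal case}

Gholampour and Sheshmani~\cite{GS} treated primitive Mukai vectors on smooth fibrations, and rank one on nodal fibrations. Maulik and Thomas~\cite{MT} treated all Mukai vectors on $\mathrm{K3}\times\C$. For nodal pencils satisfying some genericity conditions, the formula in all ranks was deduced in~\cite{orig} from the Gromov--Witten/Noether--Lefschetz correspondence~\cite{MP}, the product formula of~\cite{GST}, and the Gromov--Witten/stable pairs correspondence. The last of these is now a theorem of Pardon~\cite{Pa}, so we regard the nodal case as known. Many examples are studied in~\cite{DPS}.

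The recursion in Section~\ref{s:DT} follows the strategy of~\cite{orig}. What is needed for degenerate fibres is supplied by Theorem~\ref{t:split}, Theorem~\ref{t:GV}, and a substitute for the Bogomolov inequality (Lemma~\ref{l:bog}). Our use of non-algebraic deformations in Section~\ref{s:GV} is in the spirit of Bryan and Leung~\cite{BL}.

\subsubsection{Comment on splitting theorems}

Theorem~\ref{t:split} is a K3 analogue of Moishezon's theorem~\cite{Mo} on splitting the singular fibres of elliptic surfaces. The idea of using Hodge theory to produce deformations that improve singularities is familiar from the work of Namikawa and Steenbrink~\cite{NS}.

\subsubsection{What is not proved}

We do not treat reducible fibres, for which the Euler form on vertical sheaves does not vanish. We also do not treat irreducible fibres with $\lct\le1/2$, so the expectation of~\cite{GST} remains open for those. Finally, our splittings are local on $\PP^1$. We do not know whether $X$ itself always deforms to a nodal fibration, and the proof does not need this.

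\subsection{Outline}

Section~\ref{s:pre} fixes notation and states the results that we quote. Section~\ref{s:split} proves the splitting theorem. In Section~\ref{s:GV} we construct $\Phi$ and compute the Gopakumar--Vafa invariants. In Section~\ref{s:DT} we prove the Hecke formula.

\section{Preliminaries}\label{s:pre}

\subsection{K3 fibrations and mild fibres}

A \emph{K3 fibration} is a projective morphism $\pi\colon X\to C$ from a smooth complex threefold to a smooth curve, whose general fibre is a K3 surface. Let $t$ be a local coordinate at $0\in C$.

Suppose that $X_0$ is irreducible and reduced. Then $\omega_X$ is trivial near $X_0$, because it is represented by a vertical divisor. By Koll\'ar's torsion-freeness theorem~\cite[Theorem~10.19]{Ko}, near $0$ the sheaf $R^1\pi_*\cO_X$ vanishes and $R^2\pi_*\cO_X$ is invertible. Hence
\begin{equation}\label{e:H1}
\omega_{X_0}\cong\cO_{X_0},\qquad H^1(X_0,\cO_{X_0})=0.
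\end{equation}

\begin{Def}
The fibre $X_0$ is \emph{mild} if it is irreducible and $\lct(X,X_0)>1/2$.
\end{Def}

A fibre of multiplicity $m$ has $\lct\le1/m$, so mild fibres are integral.

\begin{lem}\label{l:mild}
Suppose that $X_0$ is irreducible and that $(X,X_0)$ is log canonical outside a finite set. Then $\lct(X,X_0)\ge3/4$. In particular, every fibre with isolated singularities is mild.
\end{lem}

\begin{proof}
For $0<\xi<1$, the multiplier ideal $\mathcal{J}=\mathcal{J}(\xi X_0)$ has finite cosupport and contains $t$. The sheaf $R^1\pi_*\mathcal{J}$ is torsion-free by~\cite[Theorem~10.19]{Ko} and local vanishing, so it is zero. Thus $\cO_C\to\pi_*(\cO_X/\mathcal{J})$ is surjective, and $\mathcal{J}$ has colength at most one.

Let $E$ be a divisor over $X$ centred at a point $x$, with log discrepancy $A(E)$. Since $\mathfrak{m}_x\subseteq\mathcal{J}$ near $x$, we have $\ord_E\mathfrak{m}_x+A(E)>\xi\ord_Et$. Also $A(E)\ge3\ord_E\mathfrak{m}_x$. Letting $\xi\to1$ gives $A(E)\ge\frac34\ord_Et$. All other divisors satisfy $A(E)\ge\ord_Et$ by hypothesis.

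A fibre with isolated singularities is normal and connected, hence irreducible.
\end{proof}

Outside Section~\ref{s:split}, $X$ is a projective threefold with $\omega_X\cong\cO_X$ and $H^1(\cO_X)=0$, and $\pi\colon X\to\PP^1$ is a K3 fibration with mild fibres. The group $L=\operatorname{Pic}(X)/\Z F$ is the Picard group of the generic fibre. By Tsen's theorem it is a primitive sublattice of the K3 lattice $\Lambda=H^2(X_t,\Z)$. It is even, of signature $(1,\ell-1)$. We identify vertical curve classes, modulo torsion, with $L'$. The class in $X$ of $v\in\Lambda$ is then its orthogonal projection $v_L\in L'$. We fix an ample class $H$ and take all intersection numbers on a fibre.

\subsection{The Weil representation and Hecke operators}

Write $\e(x)=\exp(2\pi ix)$ and $q=\e(\tau)$. We use the conventions of~\cite{BCJ}. The Weil representation $\rho_L$ acts on $\C[L'/L]$, with $\rho_L(T)e_\beta=\e(\beta^2/2)e_\beta$. The rescaled lattice $L(r)$ has discriminant group $\frac1rL'/L$. For a form $\psi$ of type $\rho_L$ and weight $-1-\ell/2$, the Hecke operator of~\cite[Definition~3.8]{BCJ} is
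\[
\mathcal{T}_r[\psi]=\frac1{r^2}\sum_{\beta\in L'/rL}\ \sum_{\substack{kd=r\\ \beta/k\in L'}}d\sum_{b=0}^{d-1}\e\Big(-\frac{b\beta^2}{2rk}\Big)\,\psi_{\beta/k}\Big(\frac{k\tau+b}{d}\Big)\,e_{\beta/r}.
\]
It has the same weight as $\psi$ and has type $\rho_{L(r)}$ \cite[Corollary~3.10]{BCJ}.

For $\gamma=(r,\beta,s)\in\Z\oplus L'\oplus\Z$ put $\gamma^2=\beta^2-2rs$. Let $c(\gamma)$ be the coefficient of $q^{\gamma^2/2}$ in $\psi_\beta$, and set
\begin{equation}\label{e:sharp}
J^\sharp(\gamma)=\sum_{k\mid\gamma}\frac1{k^2}\,c(\gamma/k).
\end{equation}

\begin{lem}\label{l:hecke}
The coefficient of $q^{\beta^2/2r-s}e_{\beta/r}$ in $\mathcal{T}_r[\psi]$ is $J^\sharp(r,\beta,s)$.
\end{lem}

\begin{proof}
The exponents of $\psi_{\beta/k}$ are $\beta^2/2k^2-j$ with $j\in\Z$. The sum over $b$ kills such a term unless $j=ds'$ with $s'\in\Z$. In that case it contributes $(d^2/r^2)\,c(d,\beta/k,s')\,q^{\beta^2/2r-ks'}$.
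\end{proof}

\subsection{Enumerative invariants}

A sheaf $\mathcal{F}$ supported on fibres has Mukai vector $\gamma=(r,\beta,s)$ if $\operatorname{ch}(\mathcal{F})\sqrt{\operatorname{td}X}=(0,rF,\beta,s)$. Then $\chi(\mathcal{F})=r+s$. We write $J(\gamma)\in\Q$ for the generalized Donaldson--Thomas invariant~\cite{JS} of Gieseker semistable sheaves of this class.

Since the fibres are integral, the Euler form vanishes on these classes. By the wall-crossing formula of~\cite{JS}, we may therefore replace Gieseker stability by slope stability without changing $J$. As in~\cite{orig}, it follows that
\begin{equation}\label{e:twist}
J(r,\beta,s)=J\big(r,\ \beta+r\lambda,\ s+\beta\cdot\lambda+\tfrac12r\lambda^2\big),\qquad\lambda\in L.
\end{equation}
So the series~\eqref{e:Z} is well defined. The function $J^\sharp$ has the same symmetry.

Let $N_{g,\beta}$ be the Gromov--Witten invariants of $X$ in vertical classes. The Gopakumar--Vafa invariants $n_{g,\beta}$ are defined by
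\[
\sum_{g,\beta}N_{g,\beta}u^{2g-2}x^\beta=\sum_{g,\beta}\sum_{k\ge1}\frac{n_{g,\beta}}k\Big(2\sin\frac{ku}2\Big)^{2g-2}x^{k\beta}.
\]
Let $\PT=\sum P_{n,\beta}(-p)^nx^\beta$ be the stable pairs series in vertical classes. We quote three results.

\begin{Th}[Pandharipande--Thomas~\cite{PT}]\label{t:KKV}
Let $v$ be an algebraic class of positive degree on a projective K3 surface $S$, and let $R_{g,v}=\int_{[\overline{M}_g(S,v)]^{\rm red}}(-1)^g\lambda_g$. The Gopakumar--Vafa transforms of the $R_{g,v}$ are the integers $r_{g,h}$, with $h=v^2/2+1$, defined by
\[
\sum_{g,h\ge0}(-1)^gr_{g,h}\big(p^{1/2}-p^{-1/2}\big)^{2g}q^h=\prod_{n\ge1}\frac1{(1-q^n)^{20}(1-pq^n)^2(1-p^{-1}q^n)^2}.
\]
They vanish for $h<g$, and $r_{g,g}\neq0$.
\end{Th}

\begin{Th}[Pardon~\cite{Pa}]\label{t:pardon}
Each $x^\beta$ coefficient of $\PT$ is the expansion of a rational function of $p$, and $\log\PT=\sum N_{g,\beta}u^{2g-2}x^\beta$ under $p=e^{iu}$.
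\end{Th}

Let $I$ be the set of pairs $(r,n)\in\Z^2$ with $r\ge0$, and with $r>0$ if $n<0$.

\begin{Th}[Gholampour--Sheshmani--Toda {\cite[Theorem~3]{GST}}]\label{t:GST}
If all fibres of $\pi$ are integral, then
\[
-\log\PT=\sum_{\beta\text{ effective}}\ \sum_{(r,n)\in I}(|n|+2r)\,J(r,\beta,r+|n|)\,p^nx^\beta.
\]
\end{Th}

Here the argument of $J$ is the Mukai vector, as in Toda's formula for $\mathrm{K3}\times\C$ \cite{To}.

\section{Splitting singular fibres}\label{s:split}

In this section $\pi\colon X\to C$ is any K3 fibration, $H$ is relatively ample, and $X_0$ is a mild fibre. The main result is:

\begin{Th}\label{t:split}
There is a flat polarized family $(\mathcal{X},H)\to T$ over a smooth variety with \'etale coordinates $(t,y)=(t,y_1,\dots,y_e)$, with the following properties. Let $X^y$ be the restriction of $\mathcal{X}$ to the small disc $|t|<\epsilon$ on which $y$ is constant.
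\begin{enumerate}
\item[(i)] $X^0$ is the restriction of $X$ to a disc around $0$, and $X^y$ is smooth for small $y$.
\item[(ii)] For general small $y$, each singular fibre of $X^y$ has exactly one singular point, which is a node.
\end{enumerate}
\end{Th}

\subsection{The versal family}

Let $M$ be the monodromy on $H^2(X_t,\Q)$. Let $\mathbb{T}=[T_X|_{X_0}\to\cO_{X_0}]$ be the tangent complex of $X_0$. Deformations of the pair $(X_0,H)$ are controlled by the Atiyah extension $\mathbb{A}$ of $\mathbb{T}$ by $\cO_{X_0}$.

\begin{lem}\label{l:unob}
We have $b_1(X_0)=0$, $b_2(X_0)=\dim\ker(M-1)$ and $H^2(\mathbb{A})=0$.
\end{lem}

\begin{proof}
We use the decomposition theorem for Hodge modules~\cite{Sa}. Near $0$, the complex $R\pi_*\Q$ is the sum of the $j_*R^i[-i]$ for $i=0,2,4$ and of skyscrapers $S_i[-i]$ for $i=2,3,4$. Here $R^i$ is the local system over the punctured disc. Irreducibility of $X_0$ gives $S_4=0$, and relative hard Lefschetz then gives $S_2=0$. This proves the first two claims.

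The sheaf $R^2\pi_*\Omega^2_X$ is the degree $4$ cohomology of a graded piece of the de Rham complex of this direct image. The summand $j_*R^i[-i]$ contributes only in degrees $i$ and $i+1$, and $S_i[-i]$ only in degree $i$. So only $R^4=\Q(-2)$ contributes, and $R^2\pi_*\Omega_X^2\cong\cO_C$. Since $T_X\cong\Omega^2_X$, base change gives $h^2(T_X|_{X_0})=1$. By~\eqref{e:H1} there is an exact sequence
\[
0\to H^2(\mathbb{T})\to H^2(T_X|_{X_0})\to H^2(\cO_{X_0})\to H^3(\mathbb{T}).
\]
The last group vanishes by Serre duality, so $H^2(\mathbb{T})=0$.

Finally, the map $H^1(\mathbb{T})\to H^2(\cO_{X_0})$ is Serre dual to $c_1(H)\in H^1(\Omega_{X_0})$. This class is nonzero, as one sees by pulling back to a resolution. So the map is onto, and $H^2(\mathbb{A})=0$.
\end{proof}

Thus the stack of polarized surfaces is smooth at $(X_0,H)$. Choose a smooth chart $T_0$ and lift $C$ to it \'etale locally. Put $T=C\times T_0$, with coordinates $(t,y)$ in which the graph of the lift is $y=0$. This gives part (i) of Theorem~\ref{t:split}.

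After shrinking $T$, the family is versal at every point, and $\omega_{\mathcal{X}/T}$ is generated by a section $\omega$. All fibres of all $X^y$ are mild, because integrality is an open condition and the log canonical threshold is lower semicontinuous~\cite{DK}.

The discriminant is finite over the $y$-space. For general $y$, the disc meets it only at general points of its divisorial components, and does so transversally. To prove (ii) we may therefore move to such a point. Changing the coordinate $t$ analytically, \emph{we assume from now on that the discriminant is $D=\{t=0\}$, and we write $X=X^y$ for a general $y$.} We must show that $X_0$ has a single node.

\subsection{Monodromy exponents}

Consider the variation of Hodge structure on $H^\perp$, of rank $21$, with connection $\nabla$ and Hodge filtration $F^2\subset F^1\subset F^0$. Let $V^a$ be the Deligne lattice along $D$ on which the residue of $\nabla$ has eigenvalues in $[a,a+1)$. Define $V^{>a}$ similarly.

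We label each eigenvalue of $M$ on the limit Hodge structure by its \emph{exponent}, the corresponding eigenvalue of the residue in $(-1,0]$. The eigenvalue $1$ has exponent $0$. Complex conjugation exchanges the nonzero exponents $a$ and $-1-a$.

Let $G^a$ and $G^{>a}$ be the images of $F^1\cap V^a$ and $F^1\cap V^{>a}$ in $F^1/F^2$, on the disc of $X$. By the nilpotent orbit theorem~\cite{Sc}, for $-1<a\le0$ the length of $G^{>-1}/G^a$ is the number of exponents on $\Gr_F^1$ in $(-1,a)$.

The form $dt\wedge\omega$ generates $\omega_X$. Hence $\int|t|^{-2\xi}\|\omega\|^2\,|dt|^2$ converges for $\xi<\lct(X,X_0)$ and diverges for larger $\xi$. By the norm estimates of~\cite{Sc},
\[
\omega\in V^\alpha\setminus V^{>\alpha},\qquad\text{where }\ \alpha=\lct(X,X_0)-1\in(-\tfrac12,0].
\]
As $y$ is general, $\omega\in V^\alpha$ holds on a whole neighbourhood in $T$. The exponent on $\Gr^2_F$ is $\alpha$, and the exponent on $\Gr_F^0$ is its conjugate.

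The next lemma is where versality is used.

\begin{lem}\label{l:generate}
Every section of $G^{>-1}$ is a combination, with holomorphic coefficients, of the classes of $\nabla_t\omega,\nabla_{y_1}\omega,\dots,\nabla_{y_e}\omega$.
\end{lem}

\begin{proof}
Write $B$ for the disc. Let $\rho\colon Y\to X$ be a log resolution of $(X,X_0)$ which is an isomorphism away from $X_0$. Let $Y_0$ be its central fibre and $E=(Y_0)_{\rm red}$.

By Steenbrink~\cite{St}, the first direct image of $\Omega^1_{Y/B}(\log E)$ is $\Gr_F^1$ of the lattice $V^0$ for the full $H^2$. By relative duality, the first direct image of
\[
\mathcal{G}=\Omega^1_{Y/B}(\log E)(Y_0-E)
\]
is $\Gr^1_F$ of the lattice $V^{>-1}$. Now
\[
dt\wedge\mathcal{G}\ \subseteq\ \Omega^2_Y(\log E)(-E)\ \subseteq\ \Omega^2_Y,
\]
and this subsheaf is killed by $dt\wedge$. So a section $\kappa$ of $G^{>-1}$ gives a class in $H^1\big(Y,[\Omega^2_Y\xrightarrow{dt}\Omega^3_Y]\big)$.

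Apply the trace map, which is Grothendieck dual to pullback on the complex $[\cO\xrightarrow{dt}\Omega^1]$. We obtain a class in
\[
H^1\big(X,[\Omega_X^2\to\Omega^3_X]\big)\cong H^1\big(X,[T_X\to\pi^*T_B]\big).
\]
This is a first-order deformation of $X$ over $B$. Over the punctured disc, its contraction with $\omega$ is $\pm\kappa$.

The obstruction to extending $H$ lies in the torsion-free sheaf $R^2\pi_*\cO_X$. It vanishes on the punctured disc because $\kappa\perp H$, so it vanishes. By versality, the deformation is induced by a holomorphic vector field $\zeta$ on $T$ along $B$. Then $\kappa=\pm\nabla_\zeta\omega$ modulo $F^2$.
\end{proof}

Let $\mu'$ be the number of eigenvalues of $M$ different from $1$, counted with multiplicity. Let $\tau'\in\Z$ be their sum.

\begin{Prop}\label{p:eigen}
If $\alpha=0$ then $\mu'\le1$. If $\alpha<0$ then $\mu'=2$. In both cases $\tau'\ge-1$.
\end{Prop}

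\begin{proof}
The sections $\nabla_{y_i}\omega$ and $t\nabla_t\omega$ lie in $F^1\cap V^\alpha$. By Lemma~\ref{l:generate}, the quotient $G^{>-1}/G^\alpha$ has length at most one. If it is nonzero, the class of $\nabla_t\omega$ lies in $G^{>-1}$. In other words, at most one exponent on $\Gr^1_F$ lies in $(-1,\alpha)$. For $\alpha=0$ this proves the claim.

Let $\alpha<0$. Since $\alpha>-1/2$, at most two exponents lie in $(-1,-\frac12]$, one on $\Gr^1_F$ and one on $\Gr_F^0$. By conjugation, $\mu'\le4$. Hence the generalized $1$-eigenspace $U\subset H^\perp$ has dimension at least $17$. In the limit Hodge structure $U$ has no $\Gr^2_F$ and no $\Gr^0_F$. So it is pure of type $(1,1)$ and consists of invariant classes.

We claim that no exponent on $\Gr_F^1$ lies in $(-1,\alpha)$. Suppose otherwise. Then, for every general $y$,
\[
t\nabla_t\omega=g\,\omega+t\,u_1,\qquad u_1\in F^1\cap V^{>-1},
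\]
for some meromorphic function $g(t)$. Both $t\nabla_t\omega$ and $tu_1$ lie in $V^\alpha$, so $g$ is holomorphic. On $V^\alpha/V^{>\alpha}$ the operator $t\nabla_t-\alpha$ is nilpotent, so $g(0)=\alpha$.

Let $e\in U$. Pairing with $e$ sends $V^{>-1}$ to holomorphic functions, and sends $V^{>0}$ to functions vanishing on $D$. The function $h=(\omega,e)$ satisfies $t\partial_th=gh+t(u_1,e)$. Setting $t=0$ gives $\alpha h=0$. Thus $h$ vanishes on $D$, and so does $(\nabla_{y_i}\omega,e)=\partial_{y_i}h$.

By Lemma~\ref{l:generate}, $F^1\cap V^{>-1}$ is contained in the span of $u_1$, $\omega$ and the $\nabla_{y_i}\omega$. Therefore its pairing with $U$ has rank at most one at $t=0$. On the other hand, every $e'\in U$ is congruent modulo $V^{>0}$ to a section of $F^1\cap V^0$, and the intersection form on $U$ is nondegenerate. So the rank is at least $17$. This contradiction proves the claim.

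Hence exactly one exponent lies in $(-1,-\frac12]$, namely $-1-\alpha$. It follows that $\mu'=2$, and that $\tau'=2\cos2\pi\alpha$ is an integer greater than $-2$.
\end{proof}

\subsection{The singular locus}

\begin{proof}[Proof of Theorem~\ref{t:split}]
Let $Z$ be the reduced singular locus of $X_0$. We first bound its Euler characteristic from below.

Let $\nu\colon\overline{X}_0\to X_0$ be the normalization and $W\subset X_0$ the conductor subscheme. By~\eqref{e:H1}, the ideal of $W$ is $\nu_*\omega_{\overline{X}_0}$. The map $H^2(\nu_*\omega_{\overline{X}_0})\to H^2(\cO_{X_0})$ is dual to $H^0(\cO_{X_0})\to H^0(\cO_{\overline{X}_0})$, so it is an isomorphism. With~\eqref{e:H1} this gives $H^1(\cO_W)=0$. The curves in $Z$ are those in $W$, so they form trees of smooth rational curves. Thus each connected component of $Z$ is either a point or has Euler characteristic at least $2$.

By A'Campo~\cite{AC}, the Lefschetz number of the local monodromy is $0$ at a singular point of $X_0$ and $1$ at a smooth point. Therefore
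\[
2+\operatorname{tr}M=\chi(X_0)-\chi(Z).
\]
Let $b_i=b_i(X_0)$. By Lemma~\ref{l:unob}, $\chi(X_0)=2+b_2-b_3$, and the generalized $1$-eigenspace of $M$ has dimension $b_2+u$ with $u\ge0$. We obtain
\[
\chi(Z)+b_3+u=-\tau'\le1 .
\]
Hence $Z$ is a single point and $b_3=u=0$.

The Milnor number of this point is $24-\chi(X_0)=\mu'+u+b_3=\mu'\le2$. So it has type $A_1$ or $A_2$. In either case $\lct(X,X_0)=1$, that is, $\alpha=0$. Proposition~\ref{p:eigen} now gives $\mu'\le1$, and the point is a node.
\end{proof}

\section{Noether--Lefschetz numbers and curve counting}\label{s:GV}

We return to the Calabi--Yau threefold $\pi\colon X\to\PP^1$. The local deformations of Theorem~\ref{t:split} need not extend to a deformation of $X$. We glue them in the $C^\infty$ category instead.

\subsection{A nodal model}

For each singular fibre, choose a family as in Theorem~\ref{t:split} and a general small $y$. Choose a cutoff function $\varphi$ on the disc which equals $1$ for $|t|\le\epsilon/2$ and vanishes near the boundary. Replace $X$ over the disc by the pullback of $\mathcal{X}$ along $t\mapsto(t,\varphi(t)y)$. The fibres over the annulus remain smooth.

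We obtain a compact six-manifold $\pi'\colon X'\to\PP^1$. Its fibres are $H$-polarized K3 surfaces with at most one node, and it is holomorphic near the nodal fibres. Scaling the parameters $y$ to zero gives a diffeomorphism $X'\cong X$. In particular the monodromy of $\pi'$ fixes $L\subset\Lambda$ pointwise.

Call an almost complex structure on $X'$ \emph{adapted} if it makes $\pi'$ pseudoholomorphic, induces the given complex structure on the fibres, and is the integrable one near the nodal fibres. These conditions are affine, so adapted structures can be patched by a partition of unity on the base. For small $y$ there is an adapted structure close to the complex structure of $X$. It is tamed by a K\"ahler form of $X$.

\subsection{The modular form}

Let $\D_L\subseteq\D_H$ be connected components of the spaces of oriented positive two-planes in $L^\perp_\R\subseteq H^\perp_\R$. Let $\Gamma\subset O(\Lambda)$ be the subgroup which fixes $L$ pointwise and preserves these components. The period map of $X'$ defines a class $z\in H_2(\Gamma\backslash\D_H,\Q)$.

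We have $H^\perp_\R=L^\perp_\R\oplus K$ with $K$ negative definite. Scaling the $K$-component to zero preserves positivity. This gives a $\Gamma$-equivariant deformation retraction of $\D_H$ onto $\D_L$, so we may regard $z$ as a class on $\Gamma\backslash\D_L$.

Let $\mathcal{L}$ be the Hodge line bundle. It has degree $2$ on $z$. Indeed $\pi_*\omega_{X/\PP^1}=\cO(2)$, this bundle deforms with the family, and it agrees with $\mathcal{L}$ at nodal fibres. In particular $\D_L$ is not a point, so $\ell\le19$.

Each $v\in\Lambda$ defines a section of $\mathcal{L}^{-1}$, its period. Fix $\beta\in L'$ and $m\in\Q$, and consider all $v$ with
\[
v_L=\beta,\qquad v^2=\beta^2-2m.
\]
Their zero loci form a $\Gamma$-invariant, locally finite family in $\D_H$. So the sum of the localized Euler classes of their periods is a class in $H^2(\Gamma\backslash\D_H,\Q)$. Let $\NL(\beta,m)$ be its value on $z$.

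\begin{Prop}\label{p:Phi}
The number $\NL(\beta,m)$ depends only on $m$ and on $\beta$ modulo $L$. The series
\[
\Phi=\sum_{\beta\in L'/L}\ \sum_m\NL(\beta,m)\,q^m\,e_\beta
\]
is a holomorphic modular form of weight $11-\ell/2$ and type $\rho_L$, with constant term $-2e_0$.
\end{Prop}

\begin{proof}
Restrict the class to $\D_L$. Write $v=\beta+w$ with $w\in L^\perp_\Q$ and $w^2=-2m$. On $\D_L$ the period of $v$ is that of $w$. If $w\ne0$ and $m\le0$, it has no zeros. If $w=0$, then $\beta\in L$ and the Euler class is $-c_1(\mathcal{L})$. For $m>0$ we obtain the Heegner divisors of the lattice $L^\perp$, which has signature $(2,20-\ell)$.

By Kudla and Millson~\cite{KM} (see also~\cite[Section~4]{MP}), the pairings of these classes with a compact cycle are the coefficients of a holomorphic modular form of weight $(22-\ell)/2$. Its type is dual to $\rho_{L^\perp}$, and this dual is $\rho_L$ because $\Lambda$ is unimodular.
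\end{proof}

From now on $\psi=\Phi/\Delta$, and $c$ and $J^\sharp$ are formed from this $\psi$.

\subsection{Gopakumar--Vafa invariants}

\begin{Th}\label{t:GV}
The coefficients of $\Phi$ are integers. For all $g\ge0$ and all $\beta\in L'$ with $\beta\cdot H>0$,
\[
n_{g,\beta}=\sum_{h\ge0}r_{g,h}\,\NL\big(\beta,\tfrac12\beta^2+1-h\big).
\]
\end{Th}

\begin{proof}
We use three standard properties of symplectic Gromov--Witten theory~\cite{LT,Si}. The invariants are unchanged by deformations of the tamed almost complex structure. A compact open subset of the moduli space has its own contribution, which is unchanged by deformations near its curves that keep it compact. In the projective case these contributions agree with the algebraic ones.

For an adapted structure, a connected stable map in a vertical class lies in one fibre. Its class is of type $(1,1)$ on that fibre, or on its resolution. Fix $\beta$, and consider stable maps of class $\beta/k$ for $k\ge1$. Their area is bounded, so the number of their components, counted with multiplicity, is bounded. Hence their classes $v$ satisfy $v_L=\beta/k$ and $v^2\ge-b$ for a constant $b$, which we take at least $2(\beta\cdot H)^2$. Call all $v$ satisfying these conditions \emph{relevant}. Their zero loci are locally finite in the unpolarized period domain, near any compact subset of $\D_H$.

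\emph{Perturbation.} Locally on $\PP^1$, the family $X'$ is pulled back from the unpolarized Kuranishi families of its fibres. We perturb the classifying maps slightly, keeping them holomorphic near the nodal fibres.

The Kuranishi space of a surface with one node is the quotient of that of its resolution by the reflection in the exceptional class $\delta$ \cite{BW}. A relevant class $v$ is not proportional to $\delta$, so $v^\perp\cap\delta^\perp$ has codimension two. We can therefore arrange that no relevant class is algebraic on the resolution of a nodal fibre. The nodal fibres then carry no stable maps of class $\beta/k$.

By transversality we can also arrange that the period of each relevant class has only nondegenerate zeros on $\PP^1$. Since the perturbation is small, there is still a tamed adapted structure close to that of $X$. The moduli space of stable maps is now a disjoint union of compact pieces. There is one piece for each pair consisting of a relevant class $v$ and a zero of its period.

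\emph{Local contributions.} The contribution of such a piece is unchanged if we deform the germ of the family while keeping the zero nondegenerate.

If the zero has positive sign, we deform to a holomorphic germ in a projective family, whose polarization is not proportional to $v$. The contribution is then $R_{g,v}$, by the local calculation in~\cite[Section~3]{MP}.

If the zero has negative sign, the contribution is $-R_{g,v}$. To see this, take a family over a small disc with real coordinates $(a_1,a_2)$ in which the period of $v$ is $a_1^2-\theta+ia_2$. It has two zeros of opposite signs for small $\theta>0$, and no zeros for $\theta<0$. So the two contributions cancel.

\emph{Summation.} The periods of $v$ and $kv$ have the same zeros with the same signs. So we may apply the Gopakumar--Vafa transform to each ray of classes separately. By Theorem~\ref{t:KKV}, $n_{g,\beta}$ is the sum of $\pm r_{g,v^2/2+1}$ over all zeros of periods of classes $v$ with $v_L=\beta$.

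By homotopy invariance, the signed number of zeros with $v^2=2h-2$ is $\NL(\beta,\frac12\beta^2+1-h)$. This proves the formula. It also proves integrality, since every coset in $L'/L$ contains classes of positive degree and arbitrarily large square.
\end{proof}

\begin{Cor}\label{c:PT}
We have
\[
-\log\PT=\sum_{\beta\cdot H>0}\ \sum_{(r,n)\in I}(|n|+2r)\,J^\sharp(r,\beta,r+|n|)\,p^nx^\beta.
\]
\end{Cor}

\begin{proof}
We use the classical expansion (see~\cite{KY})
\[
\frac{p}{(1-p)^2}\prod_{n\ge1}\frac{(1-q^n)^4}{(1-pq^n)^2(1-p^{-1}q^n)^2}=\sum_{(r,n)\in I}(|n|+2r)\,p^nq^{r(r+|n|)}.
\]
Together with Theorems~\ref{t:KKV} and~\ref{t:GV}, it gives
\[
\sum_g(-1)^gn_{g,\beta}\big(p^{1/2}-p^{-1/2}\big)^{2g-2}=\sum_{(r,n)\in I}(|n|+2r)\,c(r,\beta,r+|n|)\,p^n.
\]
By Theorem~\ref{t:pardon}, we obtain $-\log\PT$ from the left side by multiplying by $x^\beta$, substituting $(p,x)\mapsto(p^k,x^k)$, and summing over $\beta$ and $k$ with weight $1/k$. Multiplying $(r,\beta,n)$ by $k$ multiplies $|n|+2r$ by $k$. This produces the weight $1/k^2$ of~\eqref{e:sharp}.
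\end{proof}

\section{Donaldson--Thomas invariants}\label{s:DT}

We can now state the main result.

\begin{Th}\label{t:main}
Let $\pi\colon X\to\PP^1$ be a K3-fibred Calabi--Yau threefold whose fibres are mild. Then $J(r,\beta,s)=J^\sharp(r,\beta,s)$ for all $r\ge1$, $\beta\in L'$ and $s\in\Z$. Equivalently,
\[
Z_r=\mathcal{T}_r[\Phi/\Delta]\qquad\text{for all }r\ge1.
\]
\end{Th}

The equivalence is Lemma~\ref{l:hecke}. The case $r=1$ shows that $\Phi$ does not depend on the choices made in Section~\ref{s:GV}. We also obtain:

\begin{Cor}
The series $Z_r$ is a weakly holomorphic modular form of weight $-1-\ell/2$ and type $\rho_{L(r)}$. The BPS invariants defined by $J(\gamma)=\sum_{k\mid\gamma}k^{-2}\Omega(\gamma/k)$ are the integers $c(\gamma)$. They depend only on $\gamma^2$ and on $\beta$ modulo $L$.
\end{Cor}

\subsection{A vanishing lemma}

We do not know a sharp Bogomolov inequality for sheaves on a degenerate fibre. Theorem~\ref{t:split} gives one for the invariants.

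\begin{lem}\label{l:bog}
If $r\ge1$ and
\begin{equation}\label{e:bog}
s>r+\frac{(\beta\cdot H)^2}{2rH^2},
\end{equation}
then $J(r,\beta,s)=J^\sharp(r,\beta,s)=0$.
\end{lem}

\begin{proof}
Since $\Phi$ is holomorphic, $c(\gamma)=0$ unless $\gamma^2\ge-2$. So $J^\sharp(\gamma)=0$ unless $\gamma^2\ge-2r^2$. The Hodge index theorem now gives the claim for $J^\sharp$.

Condition~\eqref{e:bog} depends only on the reduced Hilbert polynomial. We check that no semistable sheaf on a smooth or nodal K3 surface satisfies it. Passing to slope-stable factors and then to reflexive hulls, it suffices to consider a slope-stable reflexive sheaf. Its pullback to the minimal resolution, modulo torsion, is a simple vector bundle with the same Hilbert polynomial~\cite{Es}. The Mukai vector of this bundle has square at least $-2$. By the Hodge index theorem, $s\le1/r+(\beta\cdot H)^2/(2rH^2)$, as required.

Now consider the moduli spaces of Joyce--Song pairs on $X$ with a fixed reduced Hilbert polynomial satisfying~\eqref{e:bog}. A stable vertical sheaf is scheme-theoretically supported on one fibre. So these pairs are supported over the finitely many singular fibres. Each connected component of a moduli space is a product of components of the pair spaces of the individual singular fibres.

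Fix such a fibre and a family as in Theorem~\ref{t:split}. The pair spaces of the threefolds $X^y$ form a family with a relative perfect obstruction theory of virtual dimension zero. This is the construction of~\cite[Chapter~12]{JS}, which only uses a neighbourhood of the support. The family is proper over small $y$, because the fibres near the boundary of the disc are smooth and carry no such sheaves. It is empty for general $y$, because all fibres of $X^y$ are then smooth or nodal.

Hence every connected component at $y=0$ has virtual degree zero. So all pair invariants of $X$ with this reduced Hilbert polynomial vanish. The formula of~\cite[Theorem~5.27]{JS}, which expresses the pair invariants in terms of $J$, is triangular with nonzero diagonal. Thus $J$ vanishes as well.
\end{proof}

\subsection{Proof of the Hecke formula}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Put $E=J-J^\sharp$. We prove that $E(r_0,\beta_0,s_0)=0$ by induction on $r_0\ge1$.

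First suppose that $\beta_0$ is not the class of an integral $1$-cycle supported on fibres. Then no vertical sheaf has $\operatorname{ch}_2=\beta_0$, so $J(r_0,\beta_0,s_0)=0$. If $J^\sharp(r_0,\beta_0,s_0)$ were nonzero, some component $\Phi_{\beta_0/k}$ would be nonzero. Let $m_0$ be its lowest exponent. Choose $\beta'\in\beta_0/k+L$ of positive degree with $g=\frac12\beta'^2+1-m_0\ge0$. Theorem~\ref{t:GV} gives
\[
n_{g,\beta'}=r_{g,g}\NL(\beta',m_0)\ne0.
\]
So $\beta'$ is a multiple of the class of a vertical curve. Elements of $L$ are classes of vertical cycles, and hence so is $\beta_0$. This is a contradiction, so $E(r_0,\beta_0,s_0)=0$ in this case.

Now suppose that $\beta_0$ is the class of a vertical cycle. Apply~\eqref{e:twist} with $\lambda$ a large multiple of $H$. This changes neither $E$ nor the quantity
\[
K=\frac{(\beta_0\cdot H)^2}{H^2}-2r_0s_0.
\]
The class becomes $(r_0,\beta,r_0+n)$, with $\beta$ effective and $n$ as large as we like. Comparing the coefficients of $p^{-n}x^\beta$ in Theorem~\ref{t:GST} and Corollary~\ref{c:PT} gives
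\begin{equation}\label{e:rec}
\sum_{r\ge1}(n+2r)\,E(r,\beta,r+n)=0.
\end{equation}
The terms with $r<r_0$ vanish by induction. For $r>r_0$ and $n$ large, we have
\[
\frac{(\beta\cdot H)^2}{H^2}=2r_0(r_0+n)+K<2(r_0+1)n\le2rn.
\]
So $(r,\beta,r+n)$ satisfies~\eqref{e:bog}, and these terms vanish by Lemma~\ref{l:bog}. Only the term $r=r_0$ of~\eqref{e:rec} remains, and it must be zero.
\end{proof}

\end{document}
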